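\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb R}
\def\Ascr{\mathcal A}\def\Escr{\mathcal E}\def\Fscr{\mathcal F}
\def\Gscr{\mathcal G}\def\Lscr{\mathcal L}\def\Mscr{\mathcal M}
\def\Oscr{\mathcal O}\def\Qscr{\mathcal Q}\def\Uscr{\mathcal U}
\def\Vscr{\mathcal V}\def\Wscr{\mathcal W}
\def\quot{/\!\!/}
\def\la{\langle}\def\ra{\rangle}
\def\ad{\mathrm{ad}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\RInd}{RInd}
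\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\gldim}{gl\,dim}\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\conv}{conv}

\title[Global dimension of non-commutative resolutions]{The global dimension of non-commutative resolutions of quotient singularities for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}penko and Van den Bergh showed that the quotient $X\quot G$ of a smooth affine variety by a reductive group carries an algebra of covariants of finite global dimension. We show that this dimension can be made at most $\dim X$, and that this bound is optimal.

We then prove that the smallest conceivable value, $\dim X\quot G$, is attained for all generic quasi-symmetric representations, whether or not a crepant resolution exists. It is also attained for all but finitely many representations without trivial summands of each simple adjoint group. On the other hand we exhibit a generic representation for which no algebra of covariants attains it.

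The proofs rest on a projective resolution obtained from a toroidal compactification of $G$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The main results of \cite{SVdB} assert that certain algebras attached to a reductive quotient singularity have finite global dimension. In this paper we investigate how small this dimension can be. The background is recalled in \S\ref{sec:back}, and the results are stated in \S\ref{sec:general}--\S\ref{sec:minimal}.

We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible.

\subsection{Preliminaries on non-commutative resolutions}\label{sec:back}
Let a reductive group $G$ act on a smooth affine variety $X$, and let $U\neq0$ be a finite dimensional representation. One calls $M(U)=(U\otimes k[X])^G$ a \emph{module of covariants} and $M(\End(U))$ an \emph{algebra of covariants}.

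A point of $X$ is \emph{stable} if its orbit is closed and its stabilizer is finite. The action is \emph{generic} if the stable points with trivial stabilizer form a non-empty set whose complement has codimension $\ge2$. For a generic action $M(U)$ is reflexive and $M(\End(U))=\End_{k[X]^G}(M(U))$ \cite[Lemma 4.1.3]{SVdB}.

The endomorphism ring of a non-zero reflexive module is a \emph{non-commutative resolution} (NCR) if it has finite global dimension. Over a Gorenstein ring an NCR is \emph{crepant} (an NCCR) if it is Cohen-Macaulay.

One always has (see \S\ref{sec:elementary})
\begin{equation}\label{eq:lower}
\gldim M(\End(U))\ge \dim X\quot G.
\end{equation}
Equality is classical for the skew group ring of a finite group, and it holds for NCCRs \cite[Lemma 4.2]{VdB}. Faber, Muller and Smith \cite{FMS} proved that it holds for the NCRs of toric singularities constructed in \cite{SVdB}, although these are usually not crepant. The general problem of finding the possible global dimensions of NCRs is discussed in \cite{DFI}. For connected non-abelian groups we know of no general upper bound in the literature outside the crepant case.

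\subsection{General results}\label{sec:general}
The following is a quantitative form of \cite[Theorem 1.3.1]{SVdB}.

\begin{theorem}\label{th:general} (See \S\ref{sec:proofgeneral} below.)
Let a reductive group $G$ act on a smooth affine variety $X$. There is a finite dimensional representation $U$, with a trivial summand, such that
\[
\gldim M(\End(U))\le \dim X.
\]
\end{theorem}

The bound is optimal, even for connected groups. In \S\ref{sec:ex1} we give an action of $G_m$ with $\dim X=6$ and $\dim X\quot G=5$ for which every algebra of covariants has global dimension $\ge6$.

\subsection{Bounds for linear actions}\label{sec:linear}
From now on $G$ is connected unless we say otherwise. We mostly follow the notation of \cite{SVdB}. Thus $T\subset B$ are a maximal torus and a Borel subgroup, the roots of $B$ are negative, $\Wscr$ is the Weyl group, and $\rho$ is half the sum of the positive roots. The lattices of characters and cocharacters are $X(T)$ and $Y(T)$. A superscript $+$ denotes their dominant parts, and $V(\chi)$ is the simple module of highest weight $\chi$.

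Let $W$ be a representation with weights $\beta_1,\dots,\beta_n$. Put
\[
R=SW,\qquad X=\Spec R,\qquad g=\dim G,\qquad \bar\Sigma=\sum_i[-1,0]\beta_i ,
\]
and write $\beta_S=\sum_{i\in S}\beta_i$. For a polytope $\Pi\subset X(T)_\RR$ let $h_\Pi(\lambda)=\max_{p\in\Pi}\la\lambda,p\ra$. We only consider polytopes for which $h_\Pi$ is linear on the cones of a rational fan. If $\Pi$ is $\Wscr$-invariant we put
\[
\Lscr_\Pi=X(T)^+\cap(-\rho+\Pi),\qquad U_\Pi=\bigoplus_{\chi\in\Lscr_\Pi}V(\chi),\qquad \Lambda_\Pi=M(\End(U_\Pi)).
\]

\begin{definition}
A $\Wscr$-invariant polytope $\Pi$ is \emph{admissible} if $p+\beta_S\in\Pi$ whenever $\lambda\in Y(T)_\RR$, $p\in\Pi$, $\la\lambda,p\ra=h_\Pi(\lambda)$ and $S\subset\{j\mid\la\lambda,\beta_j\ra<0\}$. It is \emph{$i$-admissible} if this holds for $|S|\le i$.
\end{definition}

Fix a $\Wscr$-invariant Euclidean norm. For a line $\ell\subset X(T)_\RR$ through the origin, let $l_\ell^+$ and $l_\ell^-$ be the sums of the norms of the $\beta_i$ on its two half lines. Then $\bar\Sigma$ is a Minkowski sum of segments parallel to the lines $\ell$, of lengths $l_\ell^++l_\ell^-$. A $\Wscr$-invariant sum of such segments is admissible as soon as the lengths are at least $\max(l_\ell^+,l_\ell^-)$. It stays admissible when a $\Wscr$-invariant polytope $\Delta$ is added.

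Thus $\bar\Sigma+\Delta$ is always admissible. So is $\frac12\bar\Sigma+\Delta$ if $W$ is \emph{quasi-symmetric}, that is, if $l_\ell^+=l_\ell^-$ for all $\ell$. These two families give the algebras of \cite[Theorem 1.5.1]{SVdB} (with the zonotope replaced by its closure) and of \cite[Theorem 1.6.1]{SVdB}.

\begin{theorem}\label{th:linear} (See \S\ref{sec:prooflinear} below.)
If $\Pi$ is admissible then $\gldim\Lambda_\Pi\le\dim W$. If moreover $X$ has a stable point then $U_\Pi\ne0$.
\end{theorem}

The proof gives a cohomological formula for $\gldim\Lambda_\Pi$ (Proposition \ref{prop:formula}).

\subsection{Non-commutative resolutions of minimal global dimension}\label{sec:minimal}
Our main result is the following.

\begin{theorem}\label{th:qs} (See \S\ref{sec:proofqs} below.)
Let $W$ be quasi-symmetric, let $\delta\in X(T)_\RR$ be $\Wscr$-invariant, and put $\Pi=\delta+\frac12\bar\Sigma$. If $U_\Pi\neq0$ then
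\[
\gldim\Lambda_\Pi=\dim R^G.
\]
\end{theorem}

No genericity is required of $W$ or of $\delta$. By \cite[\S12.2]{SVdB}, the algebras of \cite[Theorem 1.6.3]{SVdB} are direct factors of such $\Lambda_\Pi$ for a finite cover of $G$. Hence all of them, if non-zero, have global dimension $\dim R^G$. From \cite{SVdB} this follows in the crepant situation of Theorem 1.6.4 there. That situation is restrictive, since there are generic quasi-symmetric representations whose quotient has no NCCR \cite[\S10.2]{SVdB}.

\begin{corollary}\label{cor:qs} (See \S\ref{sec:appqs} below.)
Let $G$ be reductive, possibly not connected. Let $W$ be generic, and quasi-symmetric for the identity component. Then $R^G$ has an NCR $\End_{R^G}(M(U))$ of global dimension $\dim R^G$, where $U$ has a trivial summand.
\end{corollary}

This applies to every generic self-dual representation. Examples are the Pfaffian varieties of either parity, the symmetric determinantal varieties, the invariants of binary forms and the commutative trace rings treated in \cite[\S1.4]{SVdB}.

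Quasi-symmetry may be replaced by the requirement that $W$ has enough weights in suitable directions. Let $\omega_1,\dots,\omega_r$ be the fundamental coweights, taken in the span of the coroots. Put $m=\max_{i,j}|\la\omega_i,\beta_j\ra|$, with $m=0$ if $G$ is a torus.

\begin{theorem}\label{th:large} (See \S\ref{sec:prooflarge} below.)
Assume that $X$ has a stable point and that one of the following holds.
\begin{enumerate}
\item For every root $\alpha$ one has $l^\pm_{\RR\alpha}\ge(3rgm+2)\|\alpha\|$.
\item For every weight $\beta_i\ne0$ one has $l^\pm_{\RR\beta_i}\ge g\|\beta_i\|$.
\end{enumerate}
Then there is an admissible $\Pi$ with $U_\Pi\neq0$ and $\gldim\Lambda_\Pi=\dim R^G$.
\end{theorem}

Condition (1) is empty for tori. Every representation satisfies it after enough copies of the adjoint representation have been added. Condition (2) holds for $W_0^{\oplus a}\oplus(W_0^*)^{\oplus b}$ whenever $a,b\ge g$.

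\begin{corollary}\label{cor:adjoint} (See \S\ref{sec:appadjoint} below.)
Let $G$ be simple of adjoint type. With finitely many exceptions, every representation $W$ with $W^G=0$ is generic, and there is a maximal Cohen-Macaulay $R^G$-module $M$, having $R^G$ as a summand, such that $\gldim\End_{R^G}(M)=\dim R^G$.
\end{corollary}

In view of these results one might expect that equality in \eqref{eq:lower} can be achieved for every generic representation. This is false.

\begin{proposition}\label{prop:counter} (See \S\ref{sec:ex2} below.)
The group $\Sl_5\times\Sl_5\times\Sl_5$ has a generic representation with $\dim R^G=23$ for which every algebra of covariants has global dimension $\ge24$.
\end{proposition}

We do not know whether every $R^G$ has an NCR of global dimension $\dim R^G$ if reflexive modules other than modules of covariants are allowed.

\subsection{The method}
We close up the graph of the action in $\Gscr\times X\times X$, where $\Gscr$ is a toroidal compactification of $G$. A polytope $\Pi$ defines a line bundle on $\Gscr$. Its direct image on $X\times X$ yields projective resolutions of all $\Lambda_\Pi$-modules at once, and Serre duality on $\Gscr$ controls the last terms.

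Several ingredients have antecedents. For $G_m$, compactified graphs occur in \cite{Drinfeld} and are used as integral kernels in \cite{BDF}. For tori, the closure of the graph underlies the proof in \cite{BE} of the theorem of \cite{HHL} on resolutions of the diagonal. The weight estimates of \S\ref{sec:weights} are of the kind used by Teleman \cite{Teleman}, and pushing forward a Koszul complex is the geometric technique of \cite{Weyman}. The induction functors of \S\ref{sec:boundary} come from \cite[\S11.2]{SVdB} and \cite{SOD}; see also \cite{BPT}. The function $\eta$ of Appendix \ref{app} is taken from \cite{HLS}.

\section{Algebras of covariants}
\subsection{Preliminaries}\label{sec:elementary}
Let $\Lambda=M(\End(U))$ and $d=\dim X\quot G$. At a general maximal ideal $\mathfrak m$ the ring $k[X]^G$ is regular and $\Lambda$ is free. The Koszul complex then gives $\Ext^d_\Lambda(\Lambda/\mathfrak m\Lambda,\Lambda)\ne0$, which proves \eqref{eq:lower}.

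The functor $e=\Hom_G(U,-)$, from $G$-equivariant $k[X]$-modules to right $\Lambda$-modules, is exact and essentially surjective. Put $P_\chi=V(\chi)\otimes k[X]$. If $V(\chi)\subset U$ then $eP_\chi$ is projective. Let $C$ be a direct summand, in the derived category, of a bounded complex of direct sums of such $P_\chi$. Then
\begin{equation}\label{eq:ff}
\RHom_{G,k[X]}(C,N)=\RHom_\Lambda(eC,eN),
\end{equation}
since this holds for $C=P_\chi$.

Let $x\in X$ have closed orbit, stabilizer $H$ and slice representation $\mathsf N$. The Luna slice theorem gives
\begin{equation}\label{eq:slice}
\gldim M_{G,X}(\End(U))\ge\gldim M_{H,\mathsf N}(\End(U))
\end{equation}
(see \cite[Proposition 3.4, Lemma 4.2.1]{SVdB}). Each trivial summand of $\mathsf N$ adds one to the right-hand side.

\subsection{Minimal complexes}\label{sec:mincx}
A perfect complex $C$ of graded equivariant modules over a polynomial ring is isomorphic to a minimal one. Its term in degree $-p$ is freely generated by $\Tor_p(C,k)$. For the smallest $p$ that occurs, $\Tor_p(C,k)$ is a quotient of $H^{-p}(C)$.

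The algebra $\Lambda_\Pi$ is graded, and its degree zero part is a product of copies of $k$. Its graded simple modules are, up to shift, the $S_\chi=e(V(\chi)\otimes R/R_{>0})$ with $\chi\in\Lscr_\Pi$. The functor $e$ sends minimal complexes built from the $P_\chi$, $\chi\in\Lscr_\Pi$, to minimal complexes.

\subsection{Bott's theorem}\label{sec:bott}
For $\lambda\in Y(T)^+$ let $Q_\lambda\supset B$ be the parabolic subgroup with roots $\{\alpha\mid\la\lambda,\alpha\ra\le0\}$. Its Levi factor is the centralizer $L=G^\lambda$. Let $V_L(\mu)$ be a simple $L$-module. Then $\RInd_{Q_\lambda}^GV_L(\mu)$ is either zero or of the form $V(\chi)[-j]$ with $\chi+\rho\in\Wscr(\mu+\rho)$. In the second case
\[
\la\lambda,\chi\ra\ge\la\lambda,\mu\ra,
\]
with equality only if $\chi=\mu$ and $j=0$.

\section{Some applications}
Here we deduce the two corollaries from the theorems, which are proved in \S\ref{sec:proofs}--\S\ref{sec:prooflarge}. The longest element of $\Wscr$ is denoted by $w_0$.

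\subsection{Proof of Corollary \ref{cor:qs}}\label{sec:appqs}
First let $G$ be connected and take $\Pi=\frac12\bar\Sigma=-\Pi$. By Theorem \ref{th:linear} there is some $\chi\in\Lscr_\Pi$, and then also $-w_0\chi\in\Lscr_\Pi$. For dominant $\lambda$ we get
\[
2\la\lambda,\rho\ra\le\la\lambda,\chi+\rho\ra+\la\lambda,-w_0\chi+\rho\ra\le2h_\Pi(\lambda).
\]
Hence $0\in\Lscr_\Pi$, and Theorem \ref{th:qs} applies. For general $G$ we induce $U_\Pi$ from the identity component. This preserves the global dimension by \cite[Lemmas 4.5.1, 4.5.2]{SVdB}. \qed

\subsection{Proof of Corollary \ref{cor:adjoint}}\label{sec:appadjoint}
Let $\alpha$ be a short root (any root if $G$ is simply laced). Let $s$ be the number of $\beta_i$ in $\RR_{>0}\alpha$, and put $b=l^\pm_{\RR\alpha}/\|\alpha\|$.

The weights of $V(\chi)$ are the points of the root lattice in $\conv(\Wscr\chi)$. So $\alpha$ is a weight of every simple summand of $W$. Moreover $j\alpha$ is a weight of $W$ for $1\le j\le cm$, where $c>0$ depends only on $G$. Hence each value of $s$ occurs for finitely many $W$, and we may assume that $s$ is large. We also have $b\ge s$ and $b\ge c'm^2$ for a constant $c'>0$, so $b/m$ is large.

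The non-stable points lie in finitely many sets $GX_{\lambda\ge0}$, where $0\ne\lambda\in Y(T)$ and $X_{\lambda\ge0}$ is the sum of the non-negative weight spaces. Some short root pairs non-trivially with $\lambda$, so these sets have codimension $\ge s-g$.

The stable points with non-trivial stabilizer lie in finitely many sets $GX^t$ with $1\ne t\in T$. The short roots generate $X(T)$, so we may assume $\alpha(t)\ne1$. The multiplicity of $j\alpha$ is non-increasing in $j\ge1$, so $t$ is non-trivial on at least $s/2$ weights. Hence $GX^t$ has codimension $\ge s/2-g$. Thus $W$ is generic.

If $G$ is not simply laced then $-1\in\Wscr$, and we apply Theorem \ref{th:qs} with $\delta=0$. Otherwise we apply Theorem \ref{th:large}(1). In both cases $\bar\Sigma=\Pi+\Pi'$ with $\rho\in\Pi$ and $\rho$ interior to $\Pi'$. In the first case this holds because $s$ is large; for the second see \S\ref{sec:case1}.

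So $0\in\Lscr_\Pi$, and $\chi+2\rho$ is interior to $\bar\Sigma$ for all $\chi\in\Lscr_\Pi$. For such $\chi$ the module $M(V(\chi)^*)$ is Cohen-Macaulay \cite[Theorem 4.4.3]{SVdB}. We take $M=M(U_\Pi^*)$, whose endomorphism ring is the opposite ring $\Lambda_\Pi^\circ$. \qed

\section{Some counterexamples}
\subsection{The bound $\dim X$ is optimal}\label{sec:ex1}
Grade $A=k[x_1,x_2,x_3,y_1,y_2,y_3]$ by $\deg x_i=1$ and $\deg y_i=-1$. Put $f=1-x_1y_1$ and
\[
X=\Spec\Big(\bigoplus_{j\le0}A_j\oplus\bigoplus_{j>0}f^jA_j\Big),\qquad G=G_m.
\]
Where $f\ne0$ this is $\Spec A_f$. Where $x_1y_1\ne0$ it is the hypersurface $st=f$ over the smooth variety $\Spec A_0[(x_1y_1)^{-1}]$, with $s=x_1^{-1}$ and $t=fx_1$. So $X$ is smooth of dimension $6$. It has fixed points with tangent weights $(1,1,1,-1,-1,-1)$ and $(1,-1,0,0,0,0)$.

Let $a\le b$ be the extreme weights of $U\ne0$. At the first fixed point, three consecutive weights give an NCCR \cite[Theorem 1.6.2]{SVdB}. A proper subset of them gives infinite global dimension \cite[Remark 3.6]{SVdB}. This settles the case $b-a\le1$.

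If $b-a\ge2$, the algebra of covariants of $U$ for the weights $(1,-1)$ has the non-hereditary corner ring
\[
\begin{pmatrix}k[z]&k[z]\\ z^{b-a}k[z]&k[z]\end{pmatrix}.
\]
It therefore has global dimension $\ge2$. Applying \eqref{eq:slice} at the second fixed point gives $\gldim M(\End(U))\ge2+4$.

\subsection{Proof of Proposition \ref{prop:counter}}\label{sec:ex2}
Let $V_0=V_1=V_2=k^5$, $G=\prod_s\Sl(V_s)$ and
\[
X=\Hom(k^5,V_0)\oplus\Hom(V_1,V_0\oplus k^2)\oplus\Hom(V_2,V_0\oplus k^2).
\]
Write a point as $(w,(A_1,\xi_1),(A_2,\xi_2))$. If the $A_s$ are invertible, put $\xi=(\xi_1A_1^{-1},\xi_2A_2^{-1}):V_0\to k^4$.

Consider the following two open sets:
\begin{itemize}
\item $w$ is invertible and both maps $(A_s,\xi_s)$ are injective;
\item the $A_s$ are invertible and $\xi w$ has rank $4$.
\end{itemize}
Both are defined by the non-vanishing of invariants, and all their points have trivial stabilizer. Hence they consist of closed orbits. The only divisor missed by the first set is $\det w=0$, and this divisor meets the second. So the action is generic and $\dim X\quot G=95-72=23$.

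Assume that $U\ne0$ and $\gldim M(\End(U))<\infty$. By \cite[Theorem 4.3.1]{SVdB} the global dimension stays finite on the subrepresentation $A_1=\xi_1=0$. There $\Sl(V_1)$ acts trivially, so the algebra is a product indexed by the $\Sl(V_1)$-isotypic components of $U$.

Suppose that $\Sl(V_2)$ acted trivially on one of these components. Over $\det w\neq0$ the corresponding factor would be a matrix algebra over the product of $G_m$ with the cone over $\operatorname{Gr}(5,7)$. This is impossible since that cone is singular. So $\Sl(V_2)$ acts non-trivially on every $\Sl(V_1)$-isotypic component, and vice versa. Hence some simple summand of $U$ is non-trivial for both groups.

Now take the point where $A_1=A_2=\operatorname{id}$, and where $w$ and $\xi$ are the identity on the first three coordinates and zero on the others. Its orbit is closed, and its stabilizer is a diagonally embedded $H=\Sl_2$. Let $V$ be the standard $H$-module. Up to trivial summands we have
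\[
X=(S^2V)^{2}\oplus V^{21},\qquad \mathfrak g/\mathfrak h=(S^2V)^2\oplus V^{18}.
\]
So the slice is $V^3\oplus k^{20}$.

The group $H$ lies in a diagonal $\Sl_3$. By the branching rule, the simple summands of $U|_H$ are therefore $S^0V,\dots,S^aV$ for some $a$. We have $a\ge2$ by the previous paragraphs. By Example \ref{ex:sl2} below and \eqref{eq:slice}, $\gldim M(\End(U))\ge4+20$. \qed

\section{Proofs of the main results: the general case}\label{sec:proofs}
\subsection{Compactifying the graph of the action}\label{sec:compact}
Choose a smooth fan $\mathfrak F$ with support $Y(T)^+_\RR$ whose $\Wscr$-translates form a projective fan. After refining it, we may assume that on each cone $h_\Pi$ is linear and no $\beta_i$ changes sign. The letter $u$ will run through the primitive generators of the rays, and $\sigma$ through the maximal cones.

Let $\Gscr$ be the associated smooth projective toroidal embedding of $G$, where $(a,b)\in G\times G$ acts on $G$ by $x\mapsto axb^{-1}$. We use the following standard facts \cite[\S6.1, \S6.2]{BK}.
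\begin{itemize}
\item Let $T_{\mathfrak F}$ be the toric variety of $\mathfrak F$, and let $\mathsf U^\pm$ be the maximal unipotent subgroups with positive and negative roots. Then $\mathsf U^+\times T_{\mathfrak F}\times\mathsf U^-$ is an open subset of $\Gscr$ which meets every orbit. The boundary divisors $D_u$ of $\Gscr$ restrict to the toric divisors.
\item The $T\times T$-fixed points are the $(w,w')z_\sigma$, where $w,w'\in\Wscr$ and $z_\sigma\in T_{\mathfrak F}$ is the fixed point belonging to $\sigma$.
\item There is a $G\times1$-equivariant map $D_u\to G/Q_u$. Its fibre over the base point is connected and is fixed pointwise by $u(G_m)\times1$.
\item The canonical bundle is $\omega_\Gscr=\Oscr(-\sum_u(2\la u,\rho\ra+1)D_u)$.
\end{itemize}
We speak of the left and the right action of $G$. A \emph{left constituent} of a $G\times G$-module is a simple summand for the left action.

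For $\mu\in X(T)$ the function $t^\mu$ on $T$ has weight $(-\mu,\mu)$. Let $x_i,y_i$ be coordinates on $X\times X$ of weights $(\beta_i,0)$ and $(0,\beta_i)$. Let $Z\subset\Gscr\times X\times X$ be the closure of the graph
\[
Z^\circ=\{(a,x,y)\in G\times X\times X\mid x=ay\}.
\]
Over $T$ its equations are $x_i=t^{-\beta_i}y_i$. Over the toric chart of $\sigma$ they extend to
\begin{equation}\label{eq:graph}
x_i-t^{-\beta_i}y_i\quad(\beta_i\le0\text{ on }\sigma),\qquad y_i-t^{\beta_i}x_i\quad(\text{otherwise}),
\end{equation}
and these are linearly independent at every point. So the equivariant map from $G$ to the Grassmannian of $X\times X$ extends over an open set meeting all orbits, and hence over $\Gscr$.

Thus $Z$ is a vector subbundle of rank $n$. Let $\Escr\subset(W\oplus W)\otimes\Oscr_\Gscr$ be its annihilator and let $\Qscr$ be the quotient. Then $Z=\underline{\Spec}\,S\Qscr$, and $\Oscr_Z$ has a Koszul resolution by the bundles $\wedge^i\Escr$.

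\subsection{Two weight estimates}\label{sec:weights}
Let $\varphi$ be a real function on $Y(T)_\RR^+$ which is given on each $\sigma$ by some $\varphi_\sigma\in X(T)_\RR$. Put
\[
F_\varphi=\Oscr\Big(\sum_u\lfloor\varphi(u)\rfloor D_u\Big).
\]

\begin{lemma}\label{lem:morse}
Let $\xi=(\lambda,-\lambda')$ be a cocharacter of $T\times T$, and let $C\subset\Gscr$ be a closed union of Bia\l ynicki-Birula strata for $\lim_{t\to0}\xi(t)$. Let $\Vscr$ be a $G\times G$-equivariant vector bundle and let $\gamma$ be a weight of $H^*_C(\Gscr,F_\varphi\otimes\Vscr)$. Then there are a fixed point $(w,w')z_\sigma\in C$ and a weight $(\gamma_1,\gamma_2)$ of $\Vscr$ at $z_\sigma$ such that
\[
\la\xi,\gamma\ra\le\la\lambda,w(\varphi_\sigma+\gamma_1)\ra+\la\lambda',w'(\varphi_\sigma-\gamma_2)\ra-\sum_{\alpha>0}\max(0,-\la\lambda,w\alpha\ra).
\]
\end{lemma}

\begin{proof}
Since $\Gscr$ is projective, the strata are the layers of a filtration by closed subsets. So it suffices to consider local cohomology along one stratum.

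The stratum is an affine bundle over a fixed component $C_0$. The $\xi$-weights on its relative cotangent bundle $\Omega$ and on its normal bundle $\mathcal N$ are negative. Up to filtration and shift, the local cohomology is the cohomology on $C_0$ of
\[
F_\varphi\otimes\Vscr\otimes S\Omega\otimes S\mathcal N\otimes\det\mathcal N.
\]
Its $\xi$-weights are bounded above by those of $F_\varphi\otimes\Vscr\otimes\det\mathcal N$. We evaluate these at a $T\times T$-fixed point $(w,w')z_\sigma\in C_0$. There $\det\mathcal N$ has weight $-\sum_\tau\max(0,\la\xi,\tau\ra)$, where $\tau$ runs through the cotangent weights of $\Gscr$.

Let $(m_j)_j$ be the basis dual to the generators of $\sigma$, and put $\tau_j=(-m_j,m_j)$. The cotangent weights at $z_\sigma$ are the $\tau_j$, together with $(-\alpha,0)$ and $(0,\alpha)$ for $\alpha>0$. The weight of $F_\varphi$ at $z_\sigma$ is $(\varphi_\sigma,-\varphi_\sigma)+\sum_jf_j\tau_j$ with $0\le f_j<1$. So the contribution of the $\tau_j$ to $\det\mathcal N$ absorbs the terms $f_j\tau_j$. Discarding the contribution of the $(0,\alpha)$ gives the claim.
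\end{proof}

\begin{lemma}\label{lem:remove}
Let $G$ act on a variety $Y$ with an invariant effective Cartier divisor $D$, and let $\lambda\in Y(T)^+$. Assume that there is an equivariant map $D\to G/Q_\lambda$ whose fibre $D'$ over the base point is fixed pointwise by $\lambda$. Let $\Fscr$ be a torsion free equivariant quasi-coherent sheaf such that, for all $j\ge1$, the $\lambda$-weights of $\Fscr(jD)|_{D'}$ exceed $\la\lambda,\chi\ra$. Then
\[
H^*(Y,\Fscr)\to H^*(Y-D,\Fscr)
\]
is an isomorphism on $V(\chi)$-isotypic components.
\end{lemma}

\begin{proof}
The target is the colimit of the $H^*(Y,\Fscr(jD))$. The cones of the transition maps are $\RInd_{Q_\lambda}^GR\Gamma(D',\Fscr(jD)|_{D'})$. By \S\ref{sec:bott} they do not contain $V(\chi)$.
\end{proof}

\subsection{Creating resolutions}\label{sec:kernel}
For $F=\Oscr(\sum_ua_uD_u)$ put
\[
K(F)=R\Gamma(Z,F).
\]
This is a perfect complex of graded $G\times G$-equivariant $R\otimes R$-modules. The Koszul differential vanishes at the origin of $X\times X$. So the minimal complex for $K(F)$ has terms $T_p(F)\otimes R\otimes R$, where
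\[
T_p(F)=\bigoplus_{i-j=p}H^j(\Gscr,F\otimes\wedge^i\Escr).
\]
We write $F_\Pi=F_\varphi$ for $\varphi=h_\Pi-\rho$.

\begin{lemma}\label{lem:ab}\leavevmode
\begin{enumerate}
\item If $\Pi$ is $i$-admissible, then every left constituent $V(\chi)$ of $H^*(\Gscr,F_\Pi\otimes\wedge^i\Escr)$ has $\chi\in\Lscr_\Pi$.
\item Let $\Ascr$ be a torsion free equivariant quotient of $S\Qscr$, and assume $\la u,\chi\ra\le a_u$ for all $u$. Then $R\Gamma(\Gscr,F\otimes\Ascr)\to\Gamma(G,\Ascr)$ is an isomorphism on left $V(\chi)$-isotypic components.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{lem:morse} with $C=\Gscr$, $\lambda$ dominant and $\lambda'=0$. We have $\varphi_\sigma=v_\sigma-\rho$, where $v_\sigma$ is the vertex of $\Pi$ at which the elements of $\sigma$ attain their maximum. By \eqref{eq:graph} we have $\gamma_1=\beta_S$, where $|S|\le i$ and the weights indexed by $S$ are negative on the interior of $\sigma$. Moreover
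\[
\la\lambda,w\rho\ra+\sum_{\alpha>0}\max(0,-\la\lambda,w\alpha\ra)=\tfrac12\sum_{\alpha>0}|\la\lambda,w\alpha\ra|=\la\lambda,\rho\ra.
\]
Hence $\la\lambda,\chi+\rho\ra\le\la\lambda,w(v_\sigma+\beta_S)\ra\le h_\Pi(\lambda)$. This holds for all dominant $\lambda$, and $\chi+\rho$ is dominant. So $\chi+\rho\in\Pi$.

(2) On the fibre of $D_u\to G/Q_u$ the left $u$-weight of $F(jD_u)$ is $a_u+j$. By \eqref{eq:graph} the weights of $\Qscr$ there are $\ge0$. So Lemma \ref{lem:remove} allows us to remove the $D_u$ one after another.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\Pi$ be admissible with $U_\Pi\neq0$. The simple summands of $T_p(F_\Pi)$ are the $V(\chi)\boxtimes V(\chi')^*$ with $\chi,\chi'\in\Lscr_\Pi$ and $\Ext^p_{\Lambda_\Pi}(S_{\chi'},S_\chi)\ne0$. Furthermore
\[
\gldim\Lambda_\Pi=\max\{p\mid T_p(F_\Pi)\ne0\}.
\]
\end{proposition}

\begin{proof}
For an equivariant $R$-module $N$ put
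\[
\Phi(N)=(K(F_\Pi)\otimes^L_RN)^{1\times G},
\]
where the tensor product is over the second copy of $R$. The same construction applied to $k[Z^\circ]$ returns $N$. So restriction to $Z^\circ$ gives a map $\Phi(N)\to N$. By Lemma \ref{lem:ab}(2) it induces an isomorphism $e\Phi(N)\cong eN$.

The terms of $\Phi(N)$ are $(T_p(F_\Pi)\otimes N)^{1\times G}\otimes R$. By Lemma \ref{lem:ab}(1) they are direct sums of $P_\chi$ with $\chi\in\Lscr_\Pi$. So $e\Phi(N)$ is a bounded complex of projectives, and $\pdim eN\le\max\{p\mid T_p(F_\Pi)\ne0\}$.

For $N=V(\chi')\otimes R/R_{>0}$ the complex $e\Phi(N)$ is minimal. If $\chi'\in\Lscr_\Pi$ it is therefore the minimal resolution of $S_{\chi'}$. Otherwise it is acyclic and hence zero. This proves both claims.
\end{proof}

By \eqref{eq:graph} we have
\begin{equation}\label{eq:det}
(\det\Escr)^{-1}\cong\Oscr\Big(\sum_uh_{\bar\Sigma}(u)D_u\Big),
\end{equation}
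up to a character of $G\times G$. This character is trivial if $\sum_i\beta_i=0$.

\begin{example}\label{ex:sl2}
Let $G=\Sl(V)$ with $\dim V=2$, let $W=V^3$, and let $U=\bigoplus_{j=0}^aS^jV$ with $a\ge2$. Then $U=U_\Pi$ for the admissible segment $\Pi=[-a-1,a+1]$. There is one boundary divisor $D$, and $F_\Pi=\Oscr(aD)$. The bundle $\Escr$ is a sum of three rank two bundles, each of determinant $\Oscr(-D)$. Hence $\Oscr((a-2)D)$ is a summand of $F_\Pi\otimes\wedge^4\Escr$. It has a non-zero section, so $\gldim\Lambda_\Pi\ge4$.
\end{example}

\subsection{Proof of Theorem \ref{th:linear}}\label{sec:prooflinear}
Since $\Escr$ has rank $n$, we have $T_p(F_\Pi)=0$ for $p>n$. This gives the bound.

By \eqref{eq:graph}, if $(z,x,y)\in Z$ and $z\in D_u\cap T_{\mathfrak F}$, then $\lim_{t\to0}u(t)^{-1}x$ exists. So if $x$ is stable, the fibre of $Z\to X\times X$ over $(x,x)$ lies in the affine variety $Z^\circ$. This proper map is therefore finite near $(x,x)$, and so $K(F_\Pi)\ne0$. By Lemma \ref{lem:ab}(1) we get $\Lscr_\Pi\ne\emptyset$. \qed

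\subsection{Proof of Theorem \ref{th:general}}\label{sec:proofgeneral}
In this subsection $X$ is an arbitrary smooth affine $G$-variety. Embed it as a closed subvariety of a representation $V=W^*$, and take $\Pi=\bar\Sigma+\conv(\Wscr\rho)$. Then $0\in\Lscr_\Pi$. The representation $U_\Pi$ of the identity component is invariant under conjugation by $G$. So by \cite[Lemma 4.5.1]{SVdB} we may assume that $G$ is connected.

Write $Z_V\subset\Gscr\times V\times V$ for the variety of \S\ref{sec:compact}. Let $Z_X\subset\Gscr\times X\times X$ be the closure of the graph for $X$.

\begin{lemma}\label{lem:summand}
The variety $Z_X$ is smooth over $\Gscr$, and $\Oscr_{Z_X}$ is an equivariant direct summand of $\Oscr_{Z_V}\otimes^L_{k[V\times V]}k[X\times X]$.
\end{lemma}

\begin{proof}
Let $Y\subset X\times V$ be an equivariant complement to the tangent bundle of $X$. Addition $Y\to V$ is \'etale on an invariant open neighbourhood $Y^\circ$ of the zero section $X$. So the preimage $Z'$ of $Z_V$ in $\Gscr\times Y^\circ\times Y^\circ$ is smooth over $\Gscr$.

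Let $Z_Y$ be the closure of the graph for $Y$. Its part over $Y^\circ\times Y^\circ$ is closed in $Z'$ and has the same dimension. Hence this part is a connected component of $Z'$. It follows that
\[
C=\Oscr_{Z_Y}\otimes^L_{k[Y\times Y]}k[X\times X]
\]
is a summand of the complex in the statement.

Scaling the fibres of $Y\times Y\to X\times X$ preserves $Z_Y$. The fixed scheme is $Z_Y\cap(\Gscr\times X\times X)$. It is smooth over $\Gscr$, since $Z_Y$ is smooth over $\Gscr$ near it. Over $G$ it is the graph for $X$, so it equals $Z_X$. Finally, the scaling makes $C$ into a graded complex whose degree zero part is $\Oscr_{Z_X}$.
\end{proof}

Define $\Phi$ on equivariant $k[X]$-modules as before, now using $K_X=R\Gamma(Z_X,F_\Pi)$. Lemma \ref{lem:ab}(2) again gives $e\Phi(N)\cong eN$. By Lemma \ref{lem:summand}, $K_X$ is a summand of $K(F_\Pi)\otimes^L_{k[V\times V]}k[X\times X]$. So by Lemma \ref{lem:ab}(1) we may apply \eqref{eq:ff} to $\Phi(N)$. This gives
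\[
\Ext^p_\Lambda(eN,eN')=\Ext^p_{G,k[X]}(\Phi(N),N').
\]

Now $Z_X$ is smooth of codimension $\dim X$ in $\Gscr\times X\times X$. Hence the derived fibres of $K_X$ lie in degrees $\ge-\dim X$. So $K_X$ is represented by a complex of projective equivariant modules in these degrees, and the same holds for $\Phi(N)$. Thus the displayed groups vanish for $p>\dim X$. \qed

\subsection{Duality}\label{sec:duality}
We return to $X=W^*$. Assume that $\Pi$ is admissible and that $\bar\Sigma=\Pi+\Pi'$ for a polytope $\Pi'$. Put
\[
A=\Oscr\Big(\sum_u\big(\lceil h_{\Pi'}(u)-\la u,\rho\ra\rceil-1\big)D_u\Big).
\]
By \eqref{eq:det} we have $A\cong F_\Pi^{-1}\otimes\omega_\Gscr\otimes(\det\Escr)^{-1}$. So Serre duality gives
\begin{equation}\label{eq:serre}
T_p(F_\Pi)^*\cong T_{n-g-p}(A),
\end{equation}
up to the character in \eqref{eq:det}.

\begin{lemma}\label{lem:criterion}
Assume that $U_\Pi\ne0$ and $p=\gldim\Lambda_\Pi>n-g$. Then $T_{n-g-p}(A)\neq0$. For each of its left constituents $V(\psi)$ there is some $u$ with $\la u,\psi+\rho\ra\ge h_{\Pi'}(u)$.
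\end{lemma}

\begin{proof}
By Proposition \ref{prop:formula} and \eqref{eq:serre}, $n-g-p$ is the smallest index for which $T_\bullet(A)$ is non-zero. This index is negative. So by \S\ref{sec:mincx}, $V(\psi)$ occurs in a cohomology group of $K(A)$ of positive degree. If $\la u,\psi+\rho\ra<h_{\Pi'}(u)$ for all $u$, this contradicts Lemma \ref{lem:ab}(2).
\end{proof}

\section{Proofs of the main results: the quasi-symmetric case}
Let $W$ be quasi-symmetric and let $\Pi=\delta+\frac12\bar\Sigma$. Then $\bar\Sigma=-\bar\Sigma=\Pi+\Pi'$ with $\Pi'=-\Pi$. Moreover $U_{\Pi'}=U_\Pi^*$, so $\Lambda_{\Pi'}=\Lambda_\Pi^\circ$. Lemma \ref{lem:criterion} will reduce the problem to weights on the boundary, which we treat first.

\subsection{Weights on the boundary}\label{sec:boundary}
Fix $\lambda\in Y(T)^+$. Let $W^\lambda$ and $W_{<0}$ be the parts of $W$ of $\lambda$-weight zero and of negative $\lambda$-weight. Put $L=G^\lambda$, $Q=Q_\lambda$ and
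\[
a=h_\Pi(\lambda)-\la\lambda,\rho\ra,\qquad c_\lambda=\dim W_{<0}-\dim G/Q,\qquad \theta=\sum_{\la\lambda,\beta_i\ra<0}\beta_i.
\]
Let $\bar\Sigma^\lambda$ and $\rho_L$ be the analogues of $\bar\Sigma$ and $\rho$ for $(L,W^\lambda)$. The face of $\Pi$ on which $\lambda$ is maximal is
\begin{equation}\label{eq:face}
\delta-\tfrac12\theta+\tfrac12\bar\Sigma^\lambda .
\end{equation}
Its translate by $\rho_L-\rho$ is a polytope as in Theorem \ref{th:qs}, for the quasi-symmetric $L$-representation $W^\lambda$. Let $\Lscr^\lambda$ and $\Lambda^\lambda$ be the corresponding set of weights and algebra. Thus $\Lscr^\lambda$ consists of the $L$-dominant weights $\psi$ for which $\psi+\rho$ lies in \eqref{eq:face}.

\begin{proposition}\label{prop:boundary}
If $\chi\in\Lscr_\Pi$ and $\la\lambda,\chi\ra=a$, then $\pdim S_\chi\le c_\lambda+\gldim\Lambda^\lambda$.
\end{proposition}

\begin{proof}
The ring $R_+=S(W/W_{<0})$ is a $Q$-equivariant algebra over $R_0=SW^\lambda$, free as a module. For an $L$-equivariant $R_0$-module $N$ put
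\[
I(N)=\RInd_Q^G(R_+\otimes_{R_0}N).
\]
This is a complex of $G$-equivariant $R$-modules.

Assume that $\lambda$ acts on $N$ with the single weight $a$. Then $N$ is the part of weight $a$ of $R_+\otimes_{R_0}N$, and all other weights are larger. On the other hand $\la\lambda,\mu\ra\le a$ for $\mu\in\Lscr_\Pi$. So \S\ref{sec:bott} gives
\begin{equation}\label{eq:eI}
eI(N)=\bigoplus_{\mu\in\Lscr_\Pi,\ \la\lambda,\mu\ra=a}\Hom_L(V_L(\mu),N),
\end{equation}
concentrated in degree zero. All $\mu$ in this sum belong to $\Lscr^\lambda$.

Take $N=V_L(\chi)\otimes R_0/(R_0)_{>0}$, so that $eI(N)=S_\chi$. Let $\Phi^\lambda(N)\to N$ be the map from the proof of Proposition \ref{prop:formula}, for $\Lambda^\lambda$. By \eqref{eq:eI} it becomes an isomorphism after applying $eI$. The complex $\Phi^\lambda(N)$ lies in degrees $\ge-\gldim\Lambda^\lambda$, and its terms are sums of modules $V_L(\psi)\otimes R_0$ with $\psi\in\Lscr^\lambda$. Writing $I_\psi=I(V_L(\psi)\otimes R_0)$, it therefore suffices to show that $\pdim eI_\psi\le c_\lambda$.

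By the Koszul resolution of $R_+$, the minimal complex for $I_\psi$ is generated by
\[
\bigoplus_i\RInd_B^G(\psi\otimes\wedge^iW_{<0})[i].
\]
By Bott's theorem and admissibility, its terms are sums of $P_\mu$ with $\mu\in\Lscr_\Pi$. In view of \eqref{eq:eI}, applying $e$ to it gives the minimal resolution of the module $eI_\psi$. In particular the minimal complex for $I_\psi$ lies in degrees $\le0$.

Grothendieck duality for the proper map $G\times^Q\Spec R_+\to X$ gives
\[
\RHom_R(I_\psi,R)\cong I_{\psi^\dagger}[-c_\lambda],\qquad\psi^\dagger=-w_L\psi-\theta-2(\rho-\rho_L),
\]
where $w_L$ is the longest element of the Weyl group of $L$. We have $\psi^\dagger+\rho=-w_L(\psi+\rho)-\theta$. This lies in $-\delta-\frac12\theta+\frac12\bar\Sigma^\lambda$, which is the face of $\Pi'$ on which $\lambda$ is maximal.

By the previous paragraph, applied to $\Pi'$, the minimal complex for $I_{\psi^\dagger}$ lies in degrees $\le0$. So the minimal complex for $I_\psi$ lies in degrees $\ge-c_\lambda$, as required.
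\end{proof}

\subsection{Proof of Theorem \ref{th:qs}}\label{sec:proofqs}
By \eqref{eq:lower} we only need the upper bound. We use induction on $\dim G+\dim W$.

Suppose that a non-trivial central torus $T_0$ acts trivially on $W$. Write $G=G'T_0$ with $G'$ connected and $G'\cap T_0$ finite. All elements of $\Lscr_\Pi$ have the same restriction to $T_0$. So $\Lambda_\Pi$ is a direct factor of the corresponding algebra for $G'$, namely the one belonging to a character of $G'\cap T_0$. In this case we are done by induction. We may therefore assume that $(G^\lambda,W^\lambda)$ is smaller than $(G,W)$ for all $\lambda\ne0$.

Let $\eta$ be as in Appendix \ref{app}. For dominant $\lambda$ we have $\eta(\lambda)=h_{\bar\Sigma}(\lambda)-2\la\lambda,\rho\ra$. Hence every $\psi\in\Lscr_{\Pi'}$ satisfies
\begin{equation}\label{eq:eta}
\la\lambda,2(\psi+\delta)\ra\le\eta(\lambda)\qquad\text{for all }\lambda\in Y(T)_\RR.
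\end{equation}
For dominant $\lambda$, equality means that $\la\lambda,\psi+\rho\ra=h_{\Pi'}(\lambda)$. Since $\Lscr_{\Pi'}\neq\emptyset$ and $\eta$ is even, we get $\eta\ge0$. So $\dim R^G\ge n-g$ by Lemma \ref{lem:null}.

Assume now that $p=\gldim\Lambda_\Pi>\dim R^G$. Choose $\chi,\chi'$ with $\Ext^p(S_{\chi'},S_\chi)\ne0$, and put $\psi=-w_0\chi\in\Lscr_{\Pi'}$. Taking $k$-duals shows that $S_\psi$ has projective dimension $\ge p$ over $\Lambda_{\Pi'}$.

By Proposition \ref{prop:formula} and \eqref{eq:serre}, $V(\psi)$ is a left constituent of $T_{n-g-p}(A)$. So Lemma \ref{lem:criterion} yields a dominant $\lambda\ne0$ for which \eqref{eq:eta} is an equality. We apply in turn Proposition \ref{prop:boundary} for $\Pi'$, the induction hypothesis and Lemma \ref{lem:codim}. This gives
\[
p\le\pdim S_\psi\le c_\lambda+\dim X^\lambda\quot G^\lambda\le\dim X\quot G,
\]
a contradiction. \qed

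\section{Proofs of the main results: representations with many weights}\label{sec:prooflarge}
In this section we prove Theorem \ref{th:large}. Since there is a stable point, we have $\dim R^G=n-g$, and $U_\Pi\ne0$ for every admissible $\Pi$. So we must find an admissible $\Pi$ with $\gldim\Lambda_\Pi\le n-g$.

We obtain $\Pi$ by shortening the segments that make up $\bar\Sigma$, each by at most $\min(l_\ell^+,l_\ell^-)$. Such a $\Pi$ is admissible if it is $\Wscr$-invariant. The fan $\mathfrak F$ can be chosen independently of the shortening.

\subsection{The second case}
For every line $\ell$ containing a non-zero weight, let $\beta_\ell$ be a longest weight on $\ell$. Put
\[
\Pi'=(g-\epsilon)\sum_\ell[-\tfrac12,\tfrac12]\beta_\ell,\qquad0<\epsilon<1.
\]
By (2) we have $\bar\Sigma=\Pi+\Pi'$ with $\Pi$ admissible. Furthermore $\Pi'$ is $(g-1)$-admissible. The weights span $X(T)_\RR$, so for general $\epsilon$ none of the numbers $h_{\Pi'}(u)-\la u,\rho\ra$ is an integer. Then $A=F_{\Pi'}$.

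For $p<0$ only the $\wedge^i\Escr$ with $i\le g-1$ contribute to $T_p(A)$. So by Lemma \ref{lem:ab}(1) its left constituents $V(\psi)$ have $\psi\in\Lscr_{\Pi'}$. They therefore satisfy $\la u,\psi+\rho\ra<h_{\Pi'}(u)$ for all $u$. Lemma \ref{lem:criterion} now gives $\gldim\Lambda_\Pi\le n-g$. \qed

\subsection{The first case}\label{sec:case1}
Choose a rational number $q$ with $3rgm+1<q<3rgm+2$, and a rational $\Wscr$-invariant $\delta\in X(T)_\RR$. Put
\[
\Pi'=-\delta+q\sum_{\alpha>0}[-\tfrac12,\tfrac12]\alpha=-\delta+q\conv(\Wscr\rho),\qquad\nu=(q-1)\rho-\delta.
\]
By (1) we have $\bar\Sigma=\Pi+\Pi'$ with $\Pi$ admissible. If $G$ is semisimple then $\delta=0$, $\Pi'\subset\Pi$ and $\rho$ is interior to $\Pi'$, as used in \S\ref{sec:appadjoint}.

For general $q$ and $\delta$ no $\la u,\nu\ra$ is an integer, and then $A=F_\nu$.

\begin{proposition}\label{prop:vanishing}
One has $H^j(\Gscr,F_\nu\otimes S^s\Qscr)=0$ for $j>0$ and $0\le s\le g$.
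\end{proposition}

This proposition finishes the proof. Indeed the exact sequence
\[
0\to\wedge^i\Escr\to\wedge^i(W^2)\otimes\Oscr\to\wedge^{i-1}(W^2)\otimes\Qscr\to\dots\to S^i\Qscr\to0
\]
then shows that $H^j(\Gscr,A\otimes\wedge^i\Escr)=0$ for $i<j\le g$. So $T_p(A)=0$ for $p<0$, and $\gldim\Lambda_\Pi\le n-g$ by Lemma \ref{lem:criterion}.

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
We show that each isotypic component can be computed on an affine variety.

\emph{Step 1: passing to the wonderful compactification.}
Let $f:\Gscr\to\Gscr_{\ad}$ be the map to the wonderful compactification of the adjoint group. Let $\alpha_1,\dots,\alpha_r$ be the simple roots. The open cell of $\Gscr_{\ad}$ is $\mathsf U^+\times\mathbb A^r\times\mathsf U^-$, and over it $f$ is induced by $(t^{\alpha_i})_i:T_{\mathfrak F}\to\mathbb A^r$. Let $D^i\subset\Gscr_{\ad}$ be the boundary divisor with equation $t^{\alpha_i}=0$.

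On $T_{\mathfrak F}$ the bundle $F_\nu\otimes S^s\Qscr$ is a sum of line bundles, one for each monomial $y_{i_1}\cdots y_{i_s}$. By \eqref{eq:graph}, each of them is the round-down of the nef rational divisor given by the convex function $\nu+\sum_l\max(0,\beta_{i_l})$. The fan has convex support, so these line bundles have no higher cohomology by Demazure vanishing \cite[\S9.3]{CLS}. By equivariance, $Rf_*(F_\nu\otimes S^s\Qscr)$ is a sheaf $\Fscr$.

A basis for the sections of $\Fscr$ on $\mathbb A^r$ is given by the $t^{-\mu}y_{i_1}\cdots y_{i_s}$ with
\[
\mu\in\nu+\sum_l[0,1]\beta_{i_l}-\sum_i\RR_{\ge0}\alpha_i.
\]
Such a section has weight $(\mu,-\mu')$ with $\mu'=\mu-\sum_l\beta_{i_l}$. It follows that for $c\ge1$ every weight $(\mu,-\mu')$ of $\Fscr(cD^i)/\Fscr((c-1)D^i)$ on $\mathbb A^r$ satisfies
\begin{equation}\label{eq:poles}
\la\omega_i,\mu\ra>\la\omega_i,\nu\ra-gm\qquad\text{and}\qquad\la\omega_i,\mu'\ra>\la\omega_i,\nu\ra-gm.
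\end{equation}

Suppose that $V(\chi)\boxtimes V(\chi')^*$ occurs in $H^j(\Gscr_{\ad},\Fscr)$. Let $v\neq0$ be a corresponding $\mathsf U^+\times\mathsf U^-$-invariant vector, of weight $(\chi,-\chi')$. Let $J$ be the set of $i$ for which both inequalities \eqref{eq:poles} hold with $(\mu,\mu')=(\chi,\chi')$. Put $\lambda=\sum_{i\in J}\omega_i$ and $L=G^\lambda$. Let $\Wscr_L$ be the Weyl group of $L$, and let $\mathsf U_\lambda^\pm\subset\mathsf U^\pm$ be the unipotent radicals of the two parabolic subgroups defined by $\lambda$.

\emph{Step 2: restricting to an open stratum.}
Let $\Uscr\subset\Gscr_{\ad}$ be the open Bia\l ynicki-Birula stratum for (an integral multiple of) $\xi=(\lambda,-\lambda)$. It contains the open cell. Its fixed component is the wonderful compactification of $L_{\ad}$, with boundary cut out by the $D^i$, $i\notin J$.

The closed set $C=f^{-1}(\Gscr_{\ad}-\Uscr)$ is a union of strata of $\Gscr$. Its $T\times T$-fixed points $(w,w')z_\sigma$ have $w\notin\Wscr_L$ or $w'\notin\Wscr_L$. For $w\notin\Wscr_L$ we have $\la\lambda,\rho-w\rho\ra\ge1$. So by Lemma \ref{lem:morse} all $\xi$-weights of $H_C^*(\Gscr,F_\nu\otimes S^s\Qscr)$ are at most
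\[
2\la\lambda,\nu\ra-(q-1)+rgm<2\la\lambda,\nu\ra-2rgm\le\la\lambda,\chi+\chi'\ra.
\]
Hence the image of $v$ in $H^j(\Uscr,\Fscr)$ is non-zero.

The set $\Uscr$ is the union of the $L\times L$-translates of the open cell. The product decompositions of these translates glue to
\[
\Uscr=\mathsf U_\lambda^+\times\Mscr\times\mathsf U_\lambda^-,
\]
where $\Mscr$ is the closure in $\Uscr$ of the image of $L$. Taking invariants under $\mathsf U_\lambda^+\times\mathsf U_\lambda^-$, we find that $V_L(\chi)\boxtimes V_L(\chi')^*$ occurs in $H^j(\Mscr,\Fscr|_\Mscr)$.

\emph{Step 3: removing divisors.}
Let $i\notin J$. Then $\la\omega_i,\chi\ra$ or $\la\omega_i,\chi'\ra$ is at most $\la\omega_i,\nu\ra-gm$. In the first case we apply Lemma \ref{lem:remove} to the left action of $L$, the divisor $D^i\cap\Mscr$ and a multiple of $\omega_i$. The weight hypothesis may be checked on $\mathbb A^r$, which meets every orbit, and there it follows from \eqref{eq:poles}. In the second case we use the right action, with the opposite Borel subgroup and $-\omega_i$.

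In this way we can remove all $D^i$ with $i\notin J$ from $\Mscr$ without changing our isotypic component. What remains is closed in the preimage of $L_{\ad}$ under the affine map $\lim_{t\to0}\xi(t)$ on $\Uscr$. It is therefore affine, and so $j=0$.
\end{proof}

\appendix
\section{Two dimension estimates}\label{app}
Let $G$ be connected and let $W$ be quasi-symmetric. For $\lambda\in Y(T)_\RR$ put
\begin{align*}
\eta(\lambda)&=\tfrac12\sum_i|\la\lambda,\beta_i\ra|-\tfrac12\sum_\alpha|\la\lambda,\alpha\ra|,\\
c_\lambda&=\#\{i\mid\la\lambda,\beta_i\ra<0\}-\#\{\alpha\mid\la\lambda,\alpha\ra<0\},
\end{align*}
where $\alpha$ runs through all roots. For dominant $\lambda$ this $c_\lambda$ agrees with the one in \S\ref{sec:boundary}.

Let $x\in X$ have closed orbit, let $H$ be the identity component of its stabilizer, and let $\mathsf N=X/\mathfrak gx$ be the slice. Assume that $T$ contains a maximal torus of $H$. As virtual $H$-modules we have $\mathsf N-\mathfrak h=X-\mathfrak g$. Hence $\mathsf N$ is quasi-symmetric, and the functions $\eta$ and $c$ for $(H,\mathsf N)$ are the restrictions of those for $(G,X)$. By the slice theorem \cite{Luna1} we also have $\dim\mathsf N\quot H=\dim X\quot G$.

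\begin{applemma}\label{lem:null}
Assume that $\eta\ge0$. If $X\quot G$ is a point, then $W=0$ and $G$ is a torus. In general $\dim X\quot G\ge\dim X-\dim G$.
\end{applemma}

\begin{proof}
Let $X\quot G$ be a point. By the Hilbert-Mumford criterion we have $X=GX_{>0}$ for the grading defined by some $\lambda\in Y(T)$. By generic smoothness there is $x\in X_{>0}$ with $\mathfrak gx+X_{>0}=X$. Since $\mathfrak g_{\ge j}x\subset X_{>j}$, we get
\[
\dim X_{\le j}\le\dim\mathfrak g_{\le j-1}\qquad(j\le0).
\]
Summing over $j<0$ and using $\sum_i\beta_i=0$ gives $\eta(\lambda)\le-\dim\mathfrak g_{<0}$. So $\mathfrak g_{<0}=0$, and the case $j=0$ gives $X=X_{>0}$. As the weights sum to zero, $X=0$. Then $\eta\ge0$ forces $G$ to have no roots.

For the last claim we may assume $X^G=0$. If $X\quot G$ is a point we are done. Otherwise we pass to the slice at a non-zero closed orbit and use induction on $\dim G$.
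\end{proof}

\begin{applemma}\label{lem:codim}
Let $\lambda\in Y(T)$. Assume that some $\mu\in X(T)_\RR$ satisfies $\la-,\mu\ra\le\eta$, with equality at $\lambda$. Then
\[
\dim X\quot G-\dim X^\lambda\quot G^\lambda\ge c_\lambda.
\]
\end{applemma}

\begin{proof}
We use induction on $\dim G+\dim W$. We may discard the trivial summands of $W$, and divide $G$ by a central torus that acts trivially ($\mu$ vanishes on it). So we may assume that $X^G=0$, that the weights and roots span $X(T)_\RR$, and that $\lambda\ne0$.

The weights and roots define a hyperplane arrangement in $Y(T)_\RR$. Let $\sigma$ be the closed cone of this arrangement which has $\lambda$ in its relative interior. The function $\eta-\mu$ is linear and non-negative on $\sigma$, and it vanishes at $\lambda$. So it vanishes on $\sigma$.

Let $\lambda_1\in Y(T)$ span an extremal ray of $\sigma$, and let $\eta_1$ be the function $\eta$ for $(G^{\lambda_1},W^{\lambda_1})$. There is $\kappa\in X(T)_\RR$ such that, for all $\zeta$ and small $\epsilon>0$,
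\[
\eta(\lambda_1+\epsilon\zeta)=\eta(\lambda_1)+\epsilon\la\zeta,\kappa\ra+\epsilon\eta_1(\zeta).
\]
Hence $\la-,\mu-\kappa\ra\le\eta_1$, with equality at $\lambda$. In particular $\eta_1\ge0$.

By induction the lemma holds for $(G^{\lambda_1},W^{\lambda_1},\lambda)$. Both sides of the inequality for $(G,W,\lambda)$ are the sums of those for $(G^{\lambda_1},W^{\lambda_1},\lambda)$ and for $(G,W,\lambda_1)$. So we may assume that $\lambda=\lambda_1$, that is, that $\sigma$ is a ray.

Suppose that $X^\lambda\quot G^\lambda$ is not a point. Choose $0\ne x\in X^\lambda$ with closed $G^\lambda$-orbit. Its $G$-orbit is closed as well \cite{Luna2}. After conjugating by $G^\lambda$, we may assume that $T$ contains a maximal torus of $H$ through which $\lambda$ factors. The slice of $X^\lambda$ at $x$ is $(H^\lambda,\mathsf N^\lambda)$. So neither the hypothesis nor the conclusion changes if we replace $(G,X)$ by $(H,\mathsf N)$. Since $H\ne G$, we conclude by induction.

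Finally suppose that $X^\lambda\quot G^\lambda$ is a point. By Lemma \ref{lem:null} we have $W^\lambda=0$ and $G^\lambda=T$. Thus the ray $\sigma$ is full dimensional, and $G$ has rank one.

If $G=G_m$ then $W$ has weights of both signs, so $\dim X\quot G=n-1\ge c_\lambda$. Otherwise $G$ has type $A_1$ and $W$ has no zero weight, so $n$ is even. The condition $\eta\ge0$ forces $n\ge4$. Hence $\dim X\quot G\ge n-3\ge n/2-1=c_\lambda$.
\end{proof}

\end{document}
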